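\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sU}{\mathsf{U}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ai}{Ai}

\begin{document}
\title[Dilute Measurements and the a Posteriori Entropy]{Dilute Quantum Measurements and Tracy--Widom Fluctuations of the a Posteriori Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entropy of a subsystem of the monitored random Clifford chain is found in the limit of rare measurements. For any initial state, the posterior state of an arc is shown to collapse to a stabilizer state whose entropy is determined by the corank of a random matrix over a finite field. The law of this corank is computed exactly. For a ring of $N$ qubits measured at a rate $N^{-2}\ll p\ll N^{-9/5}$, the late-time entropy of an arc of length $L\sim\alpha N$, $0<\alpha<1/2$, is $L-2b-b^{1/3}X$, where $b=L\sqrt{5p/3}$ and $X$ converges in law to the Tracy--Widom GSE distribution. This proves, in the dilute regime, the Kardar--Parisi--Zhang fluctuations conjectured by Li, Vijay and Fisher.
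\end{abstract}
\maketitle

\section{Introduction}

A chain of qudits driven by random local gates, and measured at a small rate $p$, is expected to keep an extensive entanglement along its posterior trajectories \cite{SRN,LCF}. Li, Vijay and Fisher \cite{LVF} conjectured that the entropy of an interval of length $L$ then behaves as the free energy of a directed polymer in a random environment. In particular, its fluctuations and the correction to its mean should have the Kardar--Parisi--Zhang (KPZ) order $L^{1/3}$. The polymer lies in a half-plane and has both ends on the boundary, so the limit law to be expected is the Tracy--Widom GSE distribution \cite{BR,GL}. The evidence in \cite{LVF} consists of simulations of Clifford circuits and replica arguments for Haar circuits. The closest rigorous results concern purification under nonlocal gates \cite{FHH} and extensive lower bounds for measurement-induced entanglement \cite{MHM}. The recent study \cite{Mag} of Clifford circuits concerns the last stage of purification. We know of no earlier proof of KPZ fluctuations for a monitored circuit, in any regime.

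In this paper we prove the conjectured fluctuations for the Clifford chain in a joint limit $L\to\infty$, $p\to0$ with $p^{-1/2}\ll L\ll p^{-5/9}$. We obtain the limit law and all its constants (Theorem \ref{th4}). The local dimension is a fixed prime, the outcomes have their Born probabilities, and the initial state is arbitrary. The conjecture at fixed $p$ is not proved here. The starting point is Belavkin's treatment of an observed quasi-free system \cite{Bel}. There the nonnormalized posterior state obeys a linear equation with respect to a reference noise. This equation is solved on Weyl operators along backward trajectories in the symplectic space, and the covariance of the resulting Gaussian state does not depend on the outcomes. A Clifford circuit is a quasi-free evolution for the commutation relations over a finite field. The same method reduces the posterior entropy to the matrix of commutators of the measured observables, and Gaussian elimination in this matrix takes the place of the Riccati equation.

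The elimination turns out to be a half-space version of the patience sorting with errors, or deformed polynuclear growth, of Aggarwal, Borodin and Wheeler \cite{ABW}, who proved GUE fluctuations in the full space. Counting matrices with a restricted support by elimination goes back to \cite{Hag}. Our passage to Hall--Littlewood functions follows the ideas of \cite{BP,BBCW}, and GSE limits for related half-space models are treated in \cite{IMS,He}. We also use the random walk description of operator spreading \cite{NVH,KRPS}, an integral over the orthogonal group \cite{RV,Ven}, and a determinant identity \cite{BE}. The last two are joined by a Gaussian linearization, a device used for unitary integrals in \cite{Mur}.

\section{A quasi-free model with dilute measurements}

Let $q$ be a prime, $\F$ the field of $q$ elements, and $\chi(a)=e^{2\pi ia/q}$. Put a space $\mathbb{C}^q$ at each site of the ring $\Lambda=\mathbb{Z}/N\mathbb{Z}$, where $N\ge4$ is even. Denote the shift and clock operators at $x$ by $X_x$ and $Z_x$. The space $\Xi=(\F^2)^\Lambda$ carries the symplectic form and the Weyl operators
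\[
s(\xi,\eta)=\sum_x(\xi_x^2\eta_x^1-\xi_x^1\eta_x^2),\qquad W(\xi)=\prod_xX_x^{\xi_x^1}Z_x^{\xi_x^2}.
\]
We have $W(\xi)W(\eta)=\chi(s(\xi,\eta))W(\eta)W(\xi)$, and this product equals $W(\xi+\eta)$ up to a phase. The vectors supported in $J\subset\Lambda$ form the subspace $\Xi_J$.

At each time $r=1,\ldots,T$, independent uniformly distributed Clifford gates act on the pairs $\{x,x+1\}$ with $x\equiv r \pmod 2$. Such a gate permutes the Weyl operators of its pair, up to phases, by a uniform element of $\mathrm{Sp}_4(\F)$. In particular it sends a given nonzero vector to a uniform nonzero vector. After each layer of gates, every $Z_x$ is measured independently with probability $p$, and the outcome is recorded.

Let $\rho_A$ be the posterior density matrix of the arc $A=\{1,\ldots,L\}$ at time $T$. We study its entropy and its entropy defect,
\[
S_A=-\tr\rho_A\log_q\rho_A,\qquad D=L-S_A .
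\]
These are random variables depending on the gates, the positions of the measurements and the outcomes. Throughout the paper
\begin{equation}\label{par}
v=\frac{q^2-1}{q^2+1},\quad \theta=\frac{2q}{q^2+1},\quad t=\frac1q,\quad \mu=\frac{pL^2}{4v},\quad b=\sqrt{\frac{2\mu}{1-t}} .
\end{equation}

Let us fix the gates and the positions $(r_j,x_j)$, $j=1,\ldots,k$, listed in the order of time. Let $\phi$ be the state obtained from the initial state $\phi_0$ by the gates alone. Transporting $Z_{x_j}$ from time $r_j$ to time $T$ gives a unitary $Y_j$ with $Y_j^q=I$, equal up to a phase to some $W(\zeta_j)$. Its spectral projections are
\[
\Pi_j=q^{-1}\sum_{a\in\F}\chi(-ay_j)Y_j^a,\qquad y_j\in\F .
\]
As in \cite{Bel}, we work with the nonnormalized posterior state
\[
\hat\phi\{X\}=\phi\{F^*XF\},\qquad F=q^{k/2}\,\Pi_k\cdots\Pi_1 .
\]
It is linear in $\phi_0$. The number $\hat\phi\{I\}$ is the density of the Born law with respect to the uniform law of $y\in\F^k$, whose expectation we denote by $\E_y$.

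For $c\in\F^k$ put $\zeta(c)=\sum c_j\zeta_j$. Define the commutator matrix $B$ by $B_{ji}=s(\zeta_j,\zeta_i)$ for $i<j$ and $B_{ji}=0$ otherwise. Finally let
\[
\mathcal{R}'=\sum_{\xi\in\Xi_A}\sum_{c\in\F^k}\big|\phi\{W(\xi+\zeta(c))\}\big|^2,
\]
and let $\mathcal{R}$ be the same sum without the terms having $\xi+\zeta(c)=0$.

\begin{theorem}\label{th1}
Suppose that $c\mapsto\zeta(c)$ is injective. For the tracial initial state the posterior density matrix $\rho_A^\circ$ is defined for every $y$, is proportional to a projection, and has the entropy defect
\begin{equation}\label{defect}
D^\circ=\dim\big(\zeta(\ker B)\cap\Xi_A\big).
\end{equation}
For an arbitrary initial state, the Born mean of $\|\rho_A-\rho_A^\circ\|_1$ is at most $2\sqrt{\mathcal{R}}$.
\end{theorem}

\textbf{Proof.} The operator $q\,\Pi_jW(\eta)\Pi_j$ vanishes if $s(\zeta_j,\eta)\ne0$. Otherwise it equals $\sum_a\chi(-ay_j)W(\eta)Y_j^a$. Applying this for $j=k,\ldots,1$ gives
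\begin{equation}\label{sol}
\hat\phi\{W(\xi)\}=\sum_c\chi(-c\cdot y)\,\phi\{W(\xi)Y_k^{c_k}\cdots Y_1^{c_1}\},
\end{equation}
where the sum is over the $c$ such that $s(\zeta_j,\xi+\sum_{i>j}c_i\zeta_i)=0$ for all $j$.

For the tracial state only the terms with $\xi=-\zeta(c)$ survive, and for them the condition reads $Bc=0$. By injectivity the corresponding functional $\hat\phi^\circ$ has $\hat\phi^\circ\{I\}=1$, and $|\hat\phi^\circ\{W(\xi)\}|$ is the indicator of $\zeta(\ker B)$. With $M=\zeta(\ker B)\cap\Xi_A$ we obtain
\[
\rho_A^\circ=q^{-L}\sum_{\xi\in M}\overline{\hat\phi^\circ\{W(\xi)\}}\;W(\xi).
\]
The unitaries in this sum have expectation one. They therefore fix the support of $\rho_A^\circ$ and form a group. Hence $\rho_A^\circ$ is proportional to a projection of rank $q^L/|M|$, which is (\ref{defect}).

The difference $R=\hat\phi-\hat\phi^\circ$ consists of the terms of (\ref{sol}) with $\xi+\zeta(c)\ne0$. Let $R_A$ be the matrix of its restriction to $A$. By the orthogonality of the Weyl operators and of the characters,
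\[
\E_y\|R_A\|_1^2\le q^L\,\E_y\|R_A\|_2^2=\sum_{\xi\in\Xi_A}\E_y|R\{W(\xi)\}|^2\le\mathcal{R}.
\]
It remains to note that $\hat\phi\{I\}\|\rho_A-\rho_A^\circ\|_1\le\|R_A\|_1+|R\{I\}|\le2\|R_A\|_1$. \hfill$\Box$

\medskip
\textbf{Remark 1.} Formula (\ref{sol}) does not need injectivity. Since
\[
q^D\le q^L\tr\rho_A^2=\hat\phi\{I\}^{-2}\sum_{\xi\in\Xi_A}|\hat\phi\{W(\xi)\}|^2,
\]
the same orthogonality shows that the Born mean of $q^{D/2}$ is always at most $\sqrt{\mathcal{R}'}$.

\section{A posteriori dynamics and the local collapse}

We first describe the limiting object. Take a Poisson number, of mean $\mu$, of intervals $I_j\subset[0,1]$, each spanned by two independent uniform points. Attach a variable $c_j\in\F$ to each interval, and impose for every $j$ the equation
\begin{equation}\label{system}
\sum_{i:\ I_i\supsetneq I_j}\beta_{ji}\,c_i=0
\end{equation}
with independent uniform coefficients $\beta_{ji}\in\F$. We denote by $\mathcal{D}_\mu$ the dimension of the space of solutions. The aim of this section is to compare $D$ with $\mathcal{D}_\mu$.

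Fix $\delta>0$, assume $\delta N\le L\le(\frac12-\delta)N$, and put
\begin{equation}\label{Hk}
H=\Big\lceil\frac{N\ln q}{\ln(1/\theta)}\Big\rceil,\qquad \kappa=pNH+\ln^2N .
\end{equation}
Thus $H\ge N$ and $\theta^H\le q^{-N}$. Positive constants $C,c_0$ depend only on $q$ and $\delta$, and may change from line to line.

Let $T\ge H$. The gates and positions after time $T-H$ are independent of the posterior state at that time. Our estimates will be uniform in the initial state and in the parity of the first layer. So we may condition on the past and take $T=H$. In the three lemmas below we assume that $N$ is large and $\kappa\le N^{1/5}$. We set
\[
\epsilon=q^{-4\kappa},\qquad m=\lceil C_1\sqrt{N\kappa}\rceil,\qquad h=20m,
\]
with a constant $C_1$ so large that $8e^{-(m-1)^2/2H}\le\epsilon$. Then $m=O(N^{3/5})$ and $q^{-N}+\theta^{2h-2}\le\epsilon$.

Define a Markov chain of sets $\Gamma_r\subset\Lambda$ by running through the layers in reverse order. A gate with exactly one site in $\Gamma$ is called active. It adds its other site to $\Gamma$ with probability $(1+v)/2=q^2/(q^2+1)$, and otherwise removes its site from $\Gamma$. The remaining gates do nothing. Using one coin for each gate couples all initial sets and preserves inclusions.

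Let $u_\Gamma$ be the uniform law on $\Xi_\Gamma$. The inverse of a random layer transforms $u_{\Gamma_0}$ into $\E\,u_{\Gamma_1}$. Indeed, on an active gate both laws give the mass $q^{-2}$ to zero and are uniform elsewhere. Now let $G$ be the symplectic map of $r$ consecutive layers and $\eta$ a fixed vector. Averaging $\chi(s(\xi,G\eta))=\chi(s(G^{-1}\xi,\eta))$ over $G$ and over $\xi$ with law $u_J$, we get
\begin{equation}\label{dual}
\PP\big(G\eta\text{ vanishes on }J\big)=\PP\big(\Gamma_r\cap\supp\eta=\emptyset\big),\qquad \Gamma_0=J .
\end{equation}

An active gate preserves the mean of $q^{-2|\Gamma|}$ and multiplies the mean of $q^{-|\Gamma|}$ by $\theta$. After the first step at least two gates are active, unless $\Gamma$ is one of the absorbing sets $\emptyset,\Lambda$. Therefore
\begin{equation}\label{mart}
\PP(\Gamma_r=\emptyset)\le q^{-2|\Gamma_0|},\qquad
\E\big[q^{-|\Gamma_r|};\Gamma_r\ne\emptyset\big]\le q^{-N}+\theta^{2r-2}q^{-|\Gamma_0|}.
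\end{equation}
We write $d$ for the distance on the ring.

\begin{lemma}\label{l1}
Let $\eta$ be fixed, $G$ the map of $r\le H$ layers, and $J\neq\emptyset,\Lambda$ an arc. Denote by $\pi$ the probability that $G\eta$ vanishes on $J$.
\begin{enumerate}
\item[(a)] If $d(\supp\eta,J)\ge vr+2m$, then $\pi\ge1-\epsilon$.
\item[(b)] If $d(\supp\eta,J)\le vr-2m$, then $\pi\le q^{-2|J|}+\epsilon$.
\item[(c)] If $r\ge h$, then $\pi\ge q^{-2|J|}-\epsilon$.
\item[(d)] If $r\ge h$ and $x\in\Lambda$, the probability that $G\eta$ is nonzero at $x$, and zero at all other sites within distance $5m$ of $x$, is at most $\epsilon$.
\end{enumerate}
\end{lemma}

\textbf{Proof.} Call the boundary bonds of $\Gamma$ its walls. Apart from a possibly idle first step, each wall makes steps $\pm1$ with outward drift $v$, until it meets another wall and both disappear. Continue each walk after its disappearance with fresh coins. Consider at most four walls. By Hoeffding's maximal inequality, with probability at least $1-\epsilon$ each of them stays within distance $m$ of its straight line of speed $v$ up to time $H$.

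On this event the chain started from $J$ lies within distance $vr+m$ of $J$ at time $r$. If $vr\ge2m$, it is either empty or contains all sites within distance $vr-m$ of $J$. With (\ref{dual}) and (\ref{mart}) this gives (a) and (b). For (c), the martingale property and (\ref{mart}) give
\[
q^{-2|J|}=\E\,q^{-2|\Gamma_r|}\le\PP(\Gamma_r=\emptyset)+q^{-N}+\theta^{2h-2}\le\pi+\epsilon .
\]

For (d), condition on all but the last $h$ layers, so that $r=h$. Let $J$ be the arc of radius $5m$ about $x$. By (\ref{dual}) the probability in question is at most the probability that the coupled chains from $J\setminus\{x\}$ and from $J$ differ at time $h$. Consider the above event for the four walls of the first chain. The outer walls stay at distance at least $4m$ from $x$, and they cannot meet each other since $25m+1<N/2$. The inner walls stay within distance $m+1$ of $x$ until they meet. They do meet by time $h$, because $2vh\ge24m>2m+1$. From then on the two chains coincide. \hfill$\Box$

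\medskip
Let us call the positions of the measurements \emph{regular} if $k\le2\kappa$ and the following two conditions hold.
\begin{enumerate}
\item[(i)] Any two of the times $0,r_1,\ldots,r_k,H$ differ by at least $h$.
\item[(ii)] We have $\big|\,d(x_j,x)-v|r_j-r|\,\big|\ge h$ whenever $(r,x)$ is another measurement point or one of the endpoints $(H,\frac12)$, $(H,L+\frac12)$.
\end{enumerate}
Chernoff's inequality gives $\PP(k>2\kappa)\le e^{-\kappa/4}$. The expected number of violations of (i) and (ii) is at most $C\kappa^2h/N$. Hence
\begin{equation}\label{reg}
\PP(\text{the positions are not regular})\le C\kappa^{5/2}N^{-1/2}.
\end{equation}

Write $i\prec j$ if $d(x_i,x_j)<v(r_j-r_i)$. Call the index $j$ \emph{inner} if $x_j\in A$ and the interval
\[
I_j=[\,x_j-v(H-r_j),\ x_j+v(H-r_j)\,]
\]
lies in $[\frac12,L+\frac12]$. For regular positions and inner $i$, the relation $i\prec j$ holds exactly when $j$ is inner and $I_j\subsetneq I_i$.

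\begin{lemma}\label{l2}
Fix regular positions. With probability at least $1-C/N$, the map $\zeta$ is injective, and $\zeta(c)\in\Xi_A$ holds exactly when $c$ is supported on inner indices. The law of $B$ is within total variation distance $C/N$ of the law of a matrix with independent uniform entries $B_{ji}$ for $i\prec j$ and zeros elsewhere.
\end{lemma}

\textbf{Proof.} Let $\zeta_i(r)$ be the vector of $Z_{x_i}$ transported from time $r_i$ to time $r\ge r_i$. For $c\ne0$ let $i$ be the last index of its support, and put $\eta^c=\sum_{l\le i}c_l\zeta_l(r_i)$. The term $l=i$ is nonzero and supported at $x_i$. The sum of the other terms is the image, under at least $h$ layers, of a vector independent of these layers. So Lemma \ref{l1}(d) gives
\begin{equation}\label{seed}
\PP\big(\eta^c\text{ vanishes within distance }5m\text{ of }x_i\big)\le\epsilon .
\end{equation}
In particular $\PP(\zeta(c)=0)\le\epsilon$.

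If $j$ is inner, then $\zeta_j\in\Xi_A$ with probability at least $1-\epsilon$, by (ii) and Lemma \ref{l1}(a) with $J=\Lambda\setminus A$. Now let $c\ne0$ be supported on the other indices, the last of them being $i$. Then
\[
d(x_i,\Lambda\setminus A)\le v(H-r_i)-12m .
\]
This follows from (ii) if $x_i\in A$, and from (i) and $v\ge3/5$ if $x_i\notin A$. By (\ref{seed}) and Lemma \ref{l1}(b) we get $\PP(\zeta(c)\in\Xi_A)\le2\epsilon+q^{-N}$. There are at most $q^{2\kappa}$ vectors $c$, so the first assertion follows by a union bound and linearity.

The entry $B_{ji}=s(\zeta_j(r_j),\zeta_i(r_j))$ is the first coordinate of $\zeta_i(r_j)$ at $x_j$. Thus row $j$ is determined by the gates up to time $r_j$. If $i<j$ and $i\not\prec j$, the entry vanishes with probability at least $1-\epsilon$, by (ii) and Lemma \ref{l1}(a).

Let $c\ne0$ be supported on $\{i:i\prec j\}$. Let $\pi_c$ be the conditional probability, given the gates up to time $r_{j-1}$, that $\sum c_i\zeta_i(r_j)$ vanishes at $x_j$. The last gate makes all nonzero values at $x_j$ equally likely. Hence the conditional mean of $\chi(\sum_iB_{ji}c_i)$ equals
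\[
(q^2\pi_c-1)/(q^2-1).
\]
Lemma \ref{l1}(c) gives $\pi_c\ge q^{-2}-\epsilon$, while (\ref{seed}) and Lemma \ref{l1}(b) give $\E\pi_c\le q^{-2}+2\epsilon$. Therefore $\E|\pi_c-q^{-2}|\le4\epsilon$.

On a finite Abelian group, the total variation distance of a law from the uniform law is at most the sum of the moduli of its nontrivial Fourier coefficients. So the conditional law of $(B_{ji})_{i\prec j}$ is at mean distance at most $Cq^{2\kappa}\epsilon$ from the uniform law. Summing over the rows gives $C\kappa q^{-2\kappa}\le C/N$. \hfill$\Box$

\medskip
The next lemma shows that the initial state is forgotten.

\begin{lemma}\label{l3}
For any fixed positions, $\E\mathcal{R}'\le3q^{2k}$. For regular positions, $\E\mathcal{R}\le e^{-c_0\sqrt N}$.
\end{lemma}

\textbf{Proof.} Enlarge both sums by letting the vector inserted at $(r_j,x_j)$ range over all of $\Xi_{\{x_j\}}$. Each sum then becomes $q^{2L+2k}$ times an average over a vector which starts at time $H$ with law $u_A$ and is transported backward. At each measurement point this vector receives an independent uniform summand, which changes $u_\Gamma$ into $u_{\Gamma\cup\{x_j\}}$. Its law at time zero is therefore $\E\,u_{\tilde\Gamma_H}$, where $\tilde\Gamma$ is the chain started from $A$ with these sites added along the way.

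Since purity is at most one, $\sum_{\eta\in\Xi_\Gamma}|\phi_0\{W(\eta)\}|^2\le q^{|\Gamma|}$. Consequently
\[
\E\mathcal{R}'\le q^{2L+2k}\,\E\,q^{-|\tilde\Gamma_H|},\qquad
\E\mathcal{R}\le q^{2L+2k}\,\E\big[q^{-|\tilde\Gamma_H|};\tilde\Gamma_H\ne\emptyset\big].
\]
The set $\tilde\Gamma_r$ contains the chain without additions. For $r\ge H-h$, (\ref{mart}) thus gives
\[
\E\,q^{-|\tilde\Gamma_r|}\le q^{-2L}+q^{-N}+\theta^H\le3q^{-2L}.
\]
This proves the first bound. For regular positions the last $h$ steps contain no additions. Applying (\ref{mart}) to these steps, we obtain
\[
\E\mathcal{R}\le q^{4\kappa}\big(q^{2L-N}+3\theta^{2h-2}\big)\le e^{-c_0\sqrt N}. \qquad\Box
\]

\begin{theorem}\label{th2}
Let $\delta N\le L\le(\frac12-\delta)N$ and $T\ge H$, with $H$ and $\kappa$ given by (\ref{Hk}). For every initial state there is a coupling such that
\[
\PP\big(|D-\mathcal{D}_\mu|>1/N\big)\le C\kappa^{5/2}N^{-1/2}.
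\]
If $p\le N^{-19/10}$, then also $\E|D-\mathcal{D}_\mu|^2\to0$ as $N\to\infty$, uniformly in the other data.
\end{theorem}

\textbf{Proof.} We may assume that $N$ is large and $\kappa\le N^{1/5}$, since otherwise the first bound is trivial. Fix regular positions. By Theorem \ref{th1}, Lemmas \ref{l2} and \ref{l3} and Markov's inequality, we have $\|\rho_A-\rho_A^\circ\|_1\le N^{-3}$ with probability at least $1-C/N$. Fannes' continuity inequality for the entropy then gives $|D-D^\circ|\le1/N$. By (\ref{defect}) and Lemma \ref{l2}, the variable $D^\circ$ can be coupled, with failure probability at most $C/N$, to the dimension of the solution space of (\ref{system}) for the inner intervals.

Take now a Poisson process of intensity $p$ on $(0,H]\times\mathbb{R}/N\mathbb{Z}$. Round its times upward and its places to the nearest site. The result can be coupled to the positions of the measurements with failure probability at most $NHp^2$. For regular positions, rounding changes neither the inner indices nor the relation $\prec$. The inner Poisson points lie in a triangle of area $L^2/4v$, and the endpoints of $I_j$ are affine coordinates on this triangle. After rescaling, these intervals have exactly the law used in (\ref{system}). Together with (\ref{reg}) this proves the first assertion.

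Remark 1 and Lemma \ref{l3} give $\E q^{D/2}\le2q^k$ for any fixed positions. Hence
\[
\PP(D>6\kappa)\le e^{-\kappa/4}+2q^{-\kappa}=o(N^{-2}),
\]
while $0\le D\le N$. The variable $\mathcal{D}_\mu$ is bounded by a Poisson variable of mean $\mu\le\kappa$, so $\E[\mathcal{D}_\mu^2;\mathcal{D}_\mu>6\kappa]\to0$. It follows that
\[
\E|D-\mathcal{D}_\mu|^2\le C\kappa^{9/2}N^{-1/2}+o(1),
\]
and this tends to zero when $\kappa=O(N^{1/10})$. \hfill$\Box$

\section{An exact law for the posterior entropy defect}

Let us solve (\ref{system}), taking the intervals in the order of their left endpoints.

\begin{lemma}\label{l4}
The variable $\mathcal{D}_\mu$ is distributed as the final number of free intervals in the following procedure. Each new interval is declared free. The free intervals strictly containing it are listed by increasing right endpoint. The $l$-th of them ceases to be free with probability $(1-t)t^{l-1}$, and with the remaining probability none of them does.
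\end{lemma}

\textbf{Proof.} We maintain the following description of the solutions of the equations treated so far. The free variables are arbitrary, and each other variable is a linear combination of free variables with larger right endpoints.

The equation of the next interval $I_j$ involves exactly the earlier variables whose right endpoints exceed that of $I_j$. After substitution it is a linear equation in the free variables among them. Its coefficients are independent and uniform, because each has its own fresh summand $\beta_{ji}$. The first nonzero coefficient is the $l$-th with probability $(1-t)t^{l-1}$. Solving for the corresponding variable, and adding $c_j$ as a free variable, preserves the description. \hfill$\Box$

\medskip
We recall some facts on the Hall--Littlewood functions $P_\lambda=P_\lambda(\,\cdot\,;t)$ from \cite[III.3--5]{Mac}. Let $\ell(\lambda)$ be the number of parts of a partition $\lambda$, and $m_i(\lambda)$ the number of parts equal to $i$. Call $\lambda$ even if all its parts are even. Let $\mathsf{p}_k$ be the power sums, and put $(t)_n=\prod_{i=1}^n(1-t^i)$.

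The operators $\sU=\mathsf{p}_1$ and $\sD=\partial/\partial\mathsf{p}_1$ respectively add and remove one box. If $\lambda$ is $\nu$ with a box added in column $i$, then
\begin{equation}\label{pieri}
[P_\lambda]\,\sU P_\nu=\frac{1-t^{m_i(\lambda)}}{1-t},\qquad
[P_\nu]\,\sD P_\lambda=\begin{cases}1,&i=1,\\ 1-t^{m_{i-1}(\nu)},&i>1,\end{cases}
\end{equation}
where the brackets extract a coefficient. Denote by $P_\lambda\langle b\rangle$ the value of $P_\lambda$ at $\mathsf{p}_1=b$, $\mathsf{p}_2=\mathsf{p}_3=\cdots=0$. The Cauchy identity gives
\begin{equation}\label{cauchy}
e^{(1-t)b(z_1+\cdots+z_n)}=\sum_{\ell(\lambda)\le n}P_\lambda\langle b\rangle\,P_\lambda(z_1,\ldots,z_n)\prod_{i\ge1}(t)_{m_i(\lambda)} .
\end{equation}

We also need the Hall--Littlewood case of the orthogonal vanishing integral \cite{RV,Ven}. Let $z_1,\ldots,z_n$ be the eigenvalues of $O$, and $\mathrm{d}O$ the Haar probability measure on the full orthogonal group $O(n)$. For $\ell(\lambda)\le n$, with $m_0(\lambda)=n-\ell(\lambda)$,
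\begin{equation}\label{vanish}
\int_{O(n)}\frac{P_\lambda(z_1,\ldots,z_n)}{\prod_{i\le j}(1-tz_iz_j)}\,\mathrm{d}O=\frac{\mathbf{1}[\lambda\text{ even}]}{\prod_{i\ge0}(t)_{m_i(\lambda)}} .
\end{equation}
In these references the formula is written for each component of $O(n)$ in terms of a Koornwinder density, and (\ref{vanish}) is the average over the two components.

Finally, let $\gamma$ be a nonnegative integer random variable, independent of $\mathcal{D}_\mu$, with $\PP(\gamma\le n)=(t)_\infty/(t)_n$. It has an exponential tail.

\begin{theorem}\label{th3}
With $b^2=2\mu/(1-t)$ we have
\begin{equation}\label{HL}
\PP(\mathcal{D}_\mu=l)=e^{-\mu}\sum_{\lambda\ \mathrm{even},\ \ell(\lambda)=l}P_\lambda\langle b\rangle ,
\end{equation}
and for every $n\ge1$
\begin{equation}\label{On}
\PP(\mathcal{D}_\mu+\gamma\le n)=(t)_\infty\,e^{-\mu}\int_{O(n)}\frac{e^{(1-t)b\tr O}}{\prod_{i\le j}(1-tz_iz_j)}\,\mathrm{d}O .
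\end{equation}
\end{theorem}

\textbf{Proof.} Write $\sU=\sU_0+\sU_1$ and $\sD=\sD_0+\sD_1$, where the parts with index $1$ change $\ell(\lambda)$ and those with index $0$ preserve it. Then
\begin{equation}\label{rel}
\begin{aligned}
\sD_1\sU_1&=1+t\,\sU_1\sD_1, & \sD_1\sU_0&=\sU_0\sD_1,\\
\sD_0\sU_1&=\sU_1\sD_0, & \sD_0\sU_0&=\sU_0\sD_0+(1-t)\sU_1\sD_1 .
\end{aligned}
\end{equation}
The first relation follows from (\ref{pieri}) with $i=1$. The others follow from the first, on separating the terms of $[\sD,\sU]=1$ according to the change in $\ell$. The formal series $\Psi=\sum_{\lambda\text{ even}}(1-t)^{-|\lambda|/2}P_\lambda$ satisfies
\begin{equation}\label{bdry}
\sD_1\Psi=0,\qquad \sD_0\Psi=(\sU_0+\sU_1)\Psi .
\end{equation}
Indeed, by (\ref{pieri}) both sides of the second equation are the sum of $(1-t)^{(1-|\nu|)/2}P_\nu$ over the partitions $\nu$ with exactly one odd part.

Given that there are $n$ intervals, their endpoints form a uniform perfect matching of $2n$ ordered points. Read these points from left to right. Record the currently open intervals, in the order of decreasing right endpoint, as a word $a=a_1\ldots a_r$, with the letter $1$ for a free interval and $0$ otherwise. A right endpoint deletes the last letter. A left endpoint inserts a letter $1$ in one of the $r+1$ places. By Lemma \ref{l4}, the $l$-th letter $1$ to the left of the inserted one then becomes $0$ with probability $(1-t)t^{l-1}$. The matchings correspond bijectively to the sequences of $2n$ insertions and deletions leading from the empty word to the empty word.

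Give the weight $\omega$ to each insertion that changes no other letter. The final number of free intervals is the number of such insertions. Let $\mathcal{Z}_j(a)$ be the expected weight of arriving at $a$, summed over all sequences of $j$ moves from the empty word. We claim that
\begin{equation}\label{word}
\mathcal{Z}_j(a)=\text{the constant term of }(\sD_0+\omega\sD_1)^j\,\sU_{a_1}\cdots\sU_{a_r}\Psi .
\end{equation}
This is clear for $j=0$. For the induction step, move the rightmost factor $\sD_0+\omega\sD_1$ through the word by (\ref{rel}) and (\ref{bdry}). Three kinds of terms arise.
\begin{enumerate}
\item The operator $\omega\sD_1$ collects a factor $t$ from each letter $1$ that it passes, and then erases a letter $1$. These terms undo the insertions that change no other letter.
\item The operator $\sD_0$ replaces a letter $0$ by $1$, with the factor $1-t$, and continues as $\sD_1$. These terms undo the other insertions.
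\item The operator $\sD_0$ reaches $\Psi$ and appends either letter. These terms undo the deletions.
\end{enumerate}
Each predecessor of $a$ thus appears with its transition weight, which proves (\ref{word}).

Removing all boxes of $\lambda$ uses $\sD_1$ exactly $\ell(\lambda)$ times. So (\ref{word}) for the empty word gives
\[
(2n-1)!!\;\E\big[\omega^{\mathcal{D}_\mu}\,\big|\,n\big]=(1-t)^{-n}\sum_{\lambda\text{ even},\ |\lambda|=2n}\omega^{\ell(\lambda)}\,\sD^{2n}P_\lambda .
\]
Here $P_\lambda\langle b\rangle=b^{2n}\sD^{2n}P_\lambda/(2n)!$ and $2^nn!\,(2n-1)!!=(2n)!$. Averaging over the Poisson variable $n$ yields (\ref{HL}). By (\ref{cauchy}) and (\ref{vanish}), the integral in (\ref{On}) is the sum of $P_\lambda\langle b\rangle/(t)_{n-\ell(\lambda)}$ over even $\lambda$ with $\ell(\lambda)\le n$. With (\ref{HL}) this gives (\ref{On}). \hfill$\Box$

\medskip
\textbf{Remark 2.} At $t=0$ the procedure of Lemma \ref{l4} is ordinary patience sorting. Formula (\ref{On}) then reduces to the orthogonal integral for increasing subsequences of involutions studied in \cite{BR}. In our model $t=1/q$ is the limiting probability that two measured observables with $i\prec j$ nevertheless commute.

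\section{Tracy--Widom fluctuations of the posterior entropy}

Let $\mathsf{A}_u$ be the operator on $L^2(0,\infty)$ with kernel $\Ai(x+y+u)$. The GSE distribution \cite{TW}, in the normalization of \cite{BR} and in the determinantal form resulting from \cite{FS}, is
\[
F_4(u)=\tfrac12\big[\det(1+\mathsf{A}_u)+\det(1-\mathsf{A}_u)\big].
\]
We denote its mean by $m_4\approx-3.262$ and its variance by $\sigma_4^2\approx1.035$.

Let $f_1,f_2,\ldots$ be real numbers decaying exponentially. Put $e_k=1$ for even $k$ and $e_k=0$ for odd $k$, and define
\[
\sum_{j\in\mathbb{Z}}\psi_jz^j=\exp\sum_{k\ge1}(-1)^{k-1}f_k(z^k-z^{-k}),\qquad K_n=(\psi_{n+i+j})_{i,j\ge0}.
\]
For odd $n$, Weyl's integration formula turns the averages over the two components of $O(n)$ into Toeplitz plus or minus Hankel determinants. The identity of Basor and Ehrhardt \cite{BE} for these determinants reads
\begin{equation}\label{BE}
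\int_{O(n)}\exp\sum_k\Big(f_k\tr O^k-\frac k2f_k^2-e_kf_k\Big)\,\mathrm{d}O=\frac{\det(1+K_n)+\det(1-K_n)}2 .
\end{equation}

We shall also use the classical estimates for Bessel functions \cite{Olv,Lan}. Put $\beta=b^{1/3}$ and $x_j=(j-2b)/\beta$. For $b\ge1$ and $j\in\mathbb{Z}$,
\begin{equation}\label{bessel}
|\beta J_j(2b)|\le C\min(1,e^{-x_j}),\qquad \beta J_j(2b)=\Ai(x_j)+O(\beta^{-1}),
\end{equation}
where the second estimate is uniform for bounded $x_j$.

\begin{lemma}\label{l5}
As $b\to\infty$, the variable $(\mathcal{D}_\mu-2b)/b^{1/3}$ converges to the law $F_4$, together with its first two moments.
\end{lemma}

\textbf{Proof.} We first remove the denominator in (\ref{On}). With $\tau_k=\tr O^k$,
\[
\prod_{i\le j}(1-tz_iz_j)^{-1}=\exp\sum_k\Big(\frac{t^k}{2k}\tau_k^2+\frac{e_kt^{k/2}}k\tau_k\Big).
\]
Let $g_k$ be independent Gaussian variables with means and variances
\[
\bar g_k=\frac{e_kt^{k/2}}{k(1-t^{k/2})},\qquad \operatorname{Var}g_k=\frac{t^k}{k(1-t^k)},
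\]
and put $f_k=g_k+b\delta_{k1}$. Completing the square gives, for real $\tau$,
\[
\E\,e^{f_k\tau-kf_k^2/2-e_kf_k}=\frac{\sqrt{1-t^k}}{e^{\bar g_k+\mu\delta_{k1}}}\exp\Big(\frac{t^k}{2k}\tau^2+\frac{e_kt^{k/2}}k\tau+(1-t)b\,\delta_{k1}\tau\Big).
\]
We multiply these identities over $k$, which is justified by $|\tau_k|\le n$ and the integrability of $\exp((n+1)\sum|f_k|)$. Since $\sum\bar g_k=-\frac12\ln(t)_\infty$, the prefactors multiply to $(t)_\infty e^{-\mu}$. So (\ref{On}) and (\ref{BE}) give, for odd $n$,
\begin{equation}\label{mix}
\PP(\mathcal{D}_\mu+\gamma\le n)=\tfrac12\,\E\big[\det(1+K_n)+\det(1-K_n)\big].
\end{equation}

Next we estimate the entries of $K_n$. We have $\psi_j=\sum_lw_lJ_{j-l}(2b)$, where
\[
w(z)=\sum_lw_lz^l=\exp\sum_k(-1)^{k-1}g_k(z^k-z^{-k})
\]
does not depend on $b$. Note that $w(1)=1$ and that $|w|=1$ on the unit circle. Parseval's identity for $w'$ therefore gives
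\[
\|w\|_1:=\sum_l|w_l|\le1+C\sum_kk|g_k| .
\]
For every $\varrho<t^{-1/2}$, the variable $\sum\varrho^k|g_k|$ has all exponential moments. Hence so has $\|w\|_1$. Fix $1<\varrho<t^{-1/2}$. Cauchy's estimates on a slightly larger annulus show that $\Omega=\sum\varrho^{|l|}|w_l|\ge1$ has all moments. For $b$ so large that $e^{1/\beta}\le\varrho$, (\ref{bessel}) yields
\begin{equation}\label{psi}
|\beta\psi_j|\le C\min\big(\|w\|_1,\Omega e^{-x_j}\big),\qquad \beta\psi_j=\Ai(x_j)+O(\Omega/\beta).
\end{equation}
The second estimate is uniform for bounded $x_j$. It uses $\sum w_l=1$ and $|\beta J_{j-l}(2b)-\Ai(x_j)|\le C(1+|l|)/\beta$.

Write $n=2b+u\beta$. The matrix $K_n$ is real, symmetric and of trace class. Its norm is at most one, because its symbol is unimodular, and
\[
\|K_n\|_2^2=\sum_{i\ge0}(i+1)\psi_{n+i}^2 .
\]
Put $R=1+|u|+\ln\Omega$, and split the bound $|\tr K_n|\le\sum_{i\ge0}|\psi_{n+i}|$ at $i=\beta$ and $i=R\beta$. We apply (\ref{psi}) to the outer parts and the Cauchy--Schwarz inequality to the middle part. This gives
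\[
|\tr K_n|\le C\|w\|_1+\|K_n\|_2\sqrt{1+\ln R}\le C\|w\|_1+2\ln R+\tfrac18\|K_n\|_2^2 .
\]
Since $0\le1+x\le e^{x-x^2/4}$ on $[-1,1]$, it follows that
\begin{equation}\label{dom}
0\le\det(1\pm K_n)\le(1+|u|)^2\,\Theta\,e^{-\|K_n\|_2^2/8},\qquad \Theta=(1+\ln\Omega)^2e^{C\|w\|_1}.
\end{equation}
The variable $\Theta$ has all moments and does not depend on $b$.

Now let $b\to\infty$ with $u$ tending to a finite limit, also denoted by $u$. Embed $\ell^2$ into $L^2(0,\infty)$ by step functions of width $1/\beta$. By (\ref{psi}), almost surely $K_n\to\mathsf{A}_u$ in Hilbert--Schmidt norm and $\tr K_n\to\tr\mathsf{A}_u$. The function $\det(1+K)e^{-\tr K}$ is continuous in that norm, so both determinants converge. By (\ref{dom}) and dominated convergence, (\ref{mix}) tends to $F_4(u)$. Thus $X=(\mathcal{D}_\mu+\gamma-2b)/\beta$ converges in law to $F_4$.

It remains to bound the tails, for which odd $n$ suffice. We have
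\[
\tfrac12\big[\det(1+K_n)+\det(1-K_n)\big]\ge\det(1-K_n^2)^{1/2}\ge1-\|K_n\|_2^2 .
\]
Hence $\PP(X>u)\le\E\|K_n\|_2^2\le Ce^{-2u}$ by (\ref{psi}). For $u\le-1$, $\Omega\le\sqrt\beta$ and large $b$, the terms with $0\le x_j\le1$ give $\|K_n\|_2^2\ge c_0|u|$, since $\Ai>0$ on $[0,1]$. Then (\ref{dom}) gives
\[
\PP(X\le u)\le C(1+|u|)^2\big(e^{-c_0|u|}+b^{-10}\big).
\]
As $X\ge-2b^{2/3}$, the moments $\E|X|^3$ stay bounded. So the first two moments converge. Finally, $\gamma/\beta\to0$ in $L^2$. \hfill$\Box$

\begin{theorem}\label{th4}
Fix a prime $q$ and $\delta>0$. Let $N\to\infty$ with
\[
\delta N\le L\le(\tfrac12-\delta)N,\qquad pN^2\to\infty,\qquad pN^{9/5}\to0,
\]
and put
\[
b=L\sqrt{\frac{p\,q\,(q^2+1)}{2(q-1)(q^2-1)}} .
\]
Then for every real $u$, uniformly in the initial state and in the time $T\ge N\ln q/\ln(1/\theta)$,
\[
\PP\Big(\frac{L-2b-S_A}{b^{1/3}}\le u\Big)\longrightarrow F_4(u).
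\]
If moreover $p\le N^{-19/10}$, then
\[
\E S_A=L-2b-(m_4+o(1))\,b^{1/3},\qquad \operatorname{Var}S_A=(\sigma_4^2+o(1))\,b^{2/3}.
\]
In particular these statements hold in every stationary regime of the monitored chain.
\end{theorem}

\textbf{Proof.} The number $b$ is that of (\ref{par}). The assumptions give $b\to\infty$ and $\kappa^{5/2}N^{-1/2}\to0$. Since $L-S_A=D$, both assertions follow from Theorem \ref{th2} and Lemma \ref{l5}. The estimates of Theorem \ref{th2} are uniform in the initial state, so they can be averaged over any law of that state, including a stationary one. \hfill$\Box$

\medskip
\textbf{Remark 3.} One half of the leading term extends to arbitrarily large systems at fixed $p$. Let $L=\lceil p^{-0.52}\rceil$. There is a function $\eta(p)$, tending to zero with $p$, such that for all $N\ge4L$, $T\ge L$, all initial states and all arcs $A'$,
\begin{equation}\label{fixed}
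\E S_{A'}\le\Big(1-(1-\eta(p))\sqrt{\frac{2p}{v(1-t)}}\,\Big)|A'|+L .
\end{equation}

To prove this, take an arc $A$ of length $L$, and define its inner indices with $T$ in place of $H$. Let $M$ consist of the vectors $\zeta(c)\in\Xi_A$ with $c\in\ker B$ supported on inner indices. For $c\in\ker B$, the product $Y_{j-1}^{c_{j-1}}\cdots Y_1^{c_1}$ commutes with $\Pi_j$ for each $j$. By induction, $W(\zeta(c))$ acts as a scalar on the range of $F$. Hence $S_A\le L-\dim M$ for every initial state.

The space $M$ depends only on the last $L$ layers within distance $L$ of $A$. Its law can therefore be computed with $N=4L$ and $T=H$. The proof of Theorem \ref{th2} and Lemma \ref{l5} then give $\E\dim M\ge(1-o(1))\,2b$ as $p\to0$. Cutting $A'$ into arcs of length $L$ and using the subadditivity of entropy proves (\ref{fixed}).

\medskip
\textbf{Example.} For qubits, $v=3/5$, $t=1/2$ and $b=L\sqrt{5p/3}$. Under the conditions of the second part of Theorem \ref{th4}, the entropy in bits satisfies
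\begin{align*}
\E S_A&=\Big(1-\sqrt{20p/3}\,\Big)L+(|m_4|+o(1))\,(5p/3)^{1/6}L^{1/3},\\
\operatorname{Var}S_A&=(\sigma_4^2+o(1))\,(5p/3)^{1/3}L^{2/3}.
\end{align*}
These are the forms proposed in \cite{LVF}, now with explicit coefficients. For a pure initial state $S_A$ is the entanglement entropy, and the identity $S_A=S_{\Lambda\setminus A}$ gives the corresponding result for the complementary arcs.

\section{Conclusion}

Under dilute observation, the posterior state of an arc of the Clifford chain forgets the initial state. Its entropy is then determined by the commutators of the observables measured in a triangle below the arc, whose sides have the speed $v$ of operator spreading. The corank of the commutator matrix is the height of an exactly solvable growth model. This derives the KPZ exponent and the GSE law from the microscopic dynamics and the Born rule, without replicas and without a large local dimension.

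The derivation needs the measurements to avoid the diffusive fronts of the spreading operators, and this is the source of the condition $p\ll N^{-9/5}$. The fluctuation law at fixed $p$, the lower bound matching (\ref{fixed}), and the case of Haar gates are not settled by it.

\end{document}
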